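\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NCR}{\mathrm{NCR}}
\newcommand{\uh}{{\upharpoonright}}

\title{A Direct Proof that Algorithmic Strong Measure Zero\\ Coincides with NCR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rayman proved that a sequence has algorithmic strong measure zero exactly when it is never continuously random (NCR). His proof depends on Reimann's effective capacitability theorem. We give a short proof from the definitions. One compactness argument and a marking procedure show that, however a sequence in NCR is cut into blocks, one of its blocks can be guessed from the preceding ones. Betting on these guesses gives the required odds supermartingales. No Kolmogorov complexity, Ku\v{c}era--G\'acs coding, basis theorem, or form of Frostman's lemma is used.
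\end{abstract}

\section{Introduction}

There are two classical ways to ask that a set of reals be much smaller than a null set. The set has \emph{universal measure zero} if every continuous Borel probability measure vanishes on it. It has \emph{strong measure zero}, a notion due to Borel \cite{Borel}, if it can be covered by a sequence of intervals of any prescribed positive lengths. Classically these two properties are not equivalent.

Both have effective versions in Cantor space. Reimann and Slaman \cite{RS} introduced the class NCR of sequences that are not Martin-L\"of random for any continuous probability measure. Higuchi and Kihara \cite{HK} characterized strong measure zero by the success of supermartingales against arbitrary acceptable odds. Rayman \cite{Rayman} defined \emph{algorithmic strong measure zero} by requiring these supermartingales to be lower semicomputable, uniformly in the odds. His main result, Theorem 5.6 in the arXiv version of \cite{Rayman}, is that the two effective notions agree.

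\begin{theorem}[Rayman \cite{Rayman}]\label{main}
For every infinite binary sequence $S$, the set $\{S\}$ has algorithmic strong measure zero if and only if $S\in\NCR$.
\end{theorem}

The difficult direction is that members of NCR have algorithmic strong measure zero. Rayman passes from odds to gauge functions, and then to a priori complexity by way of the universal semimeasure. He concludes with a complexity criterion for NCR that Li \cite{Li} derived from Reimann's effective capacitability theorem \cite{Reimann}. Most of the work lies in that theorem, an effective form of Frostman's lemma. Its proof codes the sequence into a random one by the Ku\v{c}era--G\'acs theorem, fits measures between the resulting semimeasure and the gauge, and applies a randomness preserving basis theorem to a $\Pi^0_1$ class of representations of those measures.

In this work we replace this chain of results by a combinatorial argument. Cut sequences into blocks of prescribed lengths, and consider only the measures that choose each block by a fair coin toss between two candidates. Mark a finite sequence of blocks if the universal tests of all these measures reject it, or if two of its extensions by one block have been marked. The empty string is never marked, since otherwise one of the measures would be concentrated on its own test. By compactness, every sequence in NCR has a marked prefix. The shortest one is the only marked extension of its predecessor by one block, so its last block can be guessed by waiting. When the block lengths grow quickly, we can afford to bet on all the guesses. Reimann's theorem gives sharp information about each individual gauge, which this argument does not recover and Theorem \ref{main} does not need.

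The ingredients have earlier sources. Combining the tests of a compact class of measures is an idea of Levin \cite{Levin}, developed by Bienvenu, G\'acs, Hoyrup, Rojas and Shen \cite{BGHRS}. The marking rule is the $2$-closure used in bushy tree arguments, which began with Kumabe; see the small set closure property in Khan and Miller \cite{KM}. Here it turns an open set that is small for many measures into an effective cover. For sharp bounds, similar conversions are made with good covers by Higuchi, Hudelson, Simpson and Yokoyama \cite{HHSY} and with capacities by Miller and Rute \cite{MR}. Higuchi and Kihara \cite{HK} related their own effective strong measure zero for closed sets to the absence of computably perfect subsets. Our guesses also resemble the descriptions of complex sequences by diagonal noncomputability, due to Kjos-Hanssen, Merkle and Stephan \cite{KMS}, and by traces, due to H\"olzl and Merkle \cite{HM}. Our contribution is to apply the closure directly to the tests for coin tossing measures. None of these earlier results is assumed in the proof.

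\section{Preliminaries}

Let $\mathbf{C}=\{0,1\}^\infty$ be Cantor space. We write $\lambda$ for the empty string, $\sqsubseteq$ for the prefix relation, and $S\uh n$ for the first $n$ bits of $S$. For a string $w$ and a set $U$ of strings, put
\[
C_w=\{S\in\mathbf{C}\mid w\sqsubseteq S\},\qquad C_U=\bigcup_{w\in U}C_w .
\]
For a measure $\mu$ we abbreviate $\mu(C_w)$ to $\mu(w)$. A function is \emph{lower semicomputable} if it is the pointwise limit of a computable nondecreasing sequence of rational approximations.

\begin{definition}[Higuchi and Kihara \cite{HK}, Rayman \cite{Rayman}]
An \emph{odds function} $O:\{0,1\}^*\to\mathbb{Q}\cap[1,2]$ is \emph{acceptable} if $\prod_n O(S\uh n)=\infty$ for every $S\in\mathbf{C}$. A function $d:\{0,1\}^*\to[0,\infty)$ is an \emph{$O$-supermartingale} if, for every string $w$,
\begin{equation}\label{odds}
d(w)\geq\frac{d(w0)}{O(w0)}+\frac{d(w1)}{O(w1)} .
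\end{equation}
It \emph{succeeds} on $X\subseteq\mathbf{C}$ if $\limsup_n d(S\uh n)=\infty$ for every $S\in X$. The set $X$ has \emph{algorithmic strong measure zero} if a single oracle machine, given any acceptable $O$, lower semicomputes an $O$-supermartingale $F^O$ that succeeds on $X$.
\end{definition}

Put
\[
\mu_O(w)=\prod_{\lambda\neq v\sqsubseteq w}O(v)^{-1}.
\]
Multiplying \eqref{odds} by $\mu_O(w)$ shows that $d$ is an $O$-supermartingale exactly when $m=d\mu_O$ satisfies
\begin{equation}\label{super}
m(w)\geq m(w0)+m(w1)
\end{equation}
for all $w$. By induction, \eqref{super} gives $\sum_{w\in P}m(w)\leq m(\lambda)$ for every finite prefix free set $P$, and hence for every prefix free set.

A probability measure $\mu$ on $\mathbf{C}$ is \emph{continuous} if it has no atoms. An oracle \emph{computes} $\mu$ if it computes $\mu(w)$ to any requested precision, uniformly in $w$. Tests access $\mu$ through a \emph{representation}, which codes a rapidly converging sequence of finite approximations to $\mu$. We need only the two basic properties of this coding: every representation of $\mu$ computes $\mu$, and every oracle that computes $\mu$ computes a representation of $\mu$. See \cite[Sections 2 and 3.2]{RS}, relativized to an oracle.

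\begin{definition}[Reimann and Slaman \cite{RS}]
A \emph{$\mu$-test relative to $r$} is a sequence $(V_k)_{k\in\mathbb{N}}$ of open sets, uniformly $\Sigma^0_1$ in $r$, with $\mu(V_k)\leq 2^{-k}$. The members of $\bigcap_kV_k$ \emph{fail} the test. A sequence belongs to $\NCR$ if, for every continuous probability measure $\mu$ and every representation $r$ of $\mu$, it fails some $\mu$-test relative to $r$.
\end{definition}

\begin{observation}\label{uniform}
If $p$ is a continuous probability measure, or $p=\mu_O$ for an acceptable $O$, then $\max_{|w|=n}p(w)\to0$ as $n\to\infty$.
\end{observation}
\begin{proof}
For $\epsilon>0$, the strings $w$ with $p(w)\geq\epsilon$ form a tree with no infinite path. This tree is finite by K\H{o}nig's lemma.
\end{proof}

\section{Guessing Blocks of a Sequence}

In this section we show that every sequence in NCR has a block that can be guessed.

\begin{definition}
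A \emph{scale} $\ell$ is a sequence of integers $0=\ell_0<\ell_1<\cdots$. A \emph{node} of \emph{level} $n$ is a string of length $\ell_n$, and its \emph{children} are its extensions of length $\ell_{n+1}$. A \emph{guess set} is a set of nodes that omits $\lambda$ and contains at most one child of each node.

A set $X\subseteq\mathbf{C}$ is \emph{guessable} if a single oracle machine, given any scale, enumerates a guess set $G$ with $X\subseteq C_G$.
\end{definition}

Fix a scale $\ell$. A \emph{selection} is a function $T$ that assigns to every node $u$ a set $T(u)$ of exactly two children of $u$. The space of selections is a product of nonempty finite sets, so it is compact. A \emph{$T$-path} is a sequence obtained by starting at $\lambda$ and repeatedly moving from the current node $u$ to a member of $T(u)$. Making each move by a fair coin toss defines a probability measure $\nu_T$. This measure is continuous, since a node of level $n$ has measure at most $2^{-n}$. Its values $\nu_T(w)$ are rationals that can be computed exactly from $\ell$ and $T$.

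We begin with Martin-L\"of's construction \cite{ML} of one level of a universal test.

\begin{lemma}\label{test}
A single machine with oracles $\ell$ and $T$ enumerates a set $U_T$ of strings such that $\NCR\subseteq C_{U_T}$ and $\nu_T(C_{U_T})\leq\frac12$.
\end{lemma}
\begin{proof}
For each $e\in\mathbb{N}$, regard the $e$th machine with oracles $\ell,T$ as enumerating the cylinders of a sequence of open sets $(V^e_k)_{k\in\mathbb{N}}$. Copy into $U_T$ the strings it lists for $V^e_{e+2}$, abandoning this machine just before the union of their cylinders would exceed $\nu_T$-measure $2^{-e-2}$. Then $\nu_T(C_{U_T})\leq\sum_e2^{-e-2}=\frac12$.

The oracles compute a representation of $\nu_T$, so each $S\in\NCR$ fails a $\nu_T$-test of the form $(V^e_k)_{k\in\mathbb{N}}$. That machine $e$ is never abandoned, and therefore $S\in V^e_{e+2}\subseteq C_{U_T}$.
\end{proof}

The next lemma is the main step.

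\begin{lemma}\label{guess}
$\NCR$ is guessable.
\end{lemma}
\begin{proof}
Given $\ell$, call a node $u$ \emph{caught} if, for every selection $T$, the machine of Lemma \ref{test} enumerates a prefix of $u$ into $U_T$ within $|u|$ steps. This is decidable uniformly in $\ell$. Indeed, a run of $|u|$ steps asks for at most $|u|$ values of $T$, and we can try all of the finitely many possibilities for each value.

Every $S\in\NCR$ has a caught prefix. To see this, consider for each $n$ the set of selections $T$ for which a prefix of $S\uh\ell_n$ enters $U_T$ within $\ell_n$ steps. These sets are open and increase with $n$, and by Lemma \ref{test} they cover the space of selections. By compactness one of them is the whole space.

Now mark nodes one at a time by the following algorithm, starting with no marks and with $G$ empty.

\begin{algorithm}[H]
\caption{Guesses for the scale $\ell$}
\begin{algorithmic}[1]
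\FOR{$s=0,1,2,\dots$ and each node $u$ of level at most $s$}
\IF{$u$ is unmarked, and $u$ is caught or has two marked children}
\STATE Mark $u$.
\STATE If $u\neq\lambda$ and no other child of its parent is marked, enumerate $u$ into $G$.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

Only the first marked child of a node enters $G$, so $G$ is a guess set.

We claim that $\lambda$ is never marked. Suppose otherwise. For each node $u$ that gets marked but is not caught, let $T(u)$ consist of two children marked before $u$. Define $T$ arbitrarily at all other nodes. This selection need not be computable. Along any $T$-path, the nodes are marked at strictly decreasing times until a caught node is reached. Times cannot decrease forever, so every $T$-path has a caught prefix and thus lies in $C_{U_T}$. Hence $\nu_T(C_{U_T})=1$, contradicting Lemma \ref{test}.

Finally, let $S\in\NCR$. Every caught node gets marked, so $S$ has a shortest prefix $v$ that is ever marked. By the claim $v\neq\lambda$. The parent of $v$ is never marked, so $v$ is its only child that is ever marked. Thus $v\in G$ and $S\in C_G$.
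\end{proof}

\section{Algorithmic Strong Measure Zero}

It remains to turn guesses into bets, and bets into tests.

\begin{lemma}\label{bet}
Every guessable set $X$ has algorithmic strong measure zero.
\end{lemma}
\begin{proof}
Let $O$ be acceptable. For each $k\in\mathbb{N}$ compute a scale $\ell^k$ from $O$, taking $\ell^k_{n+1}>\ell^k_n$ to be least such that
\[
\mu_O(v)\leq 2^{-\ell^k_n-n-2k}\quad\text{whenever }|v|=\ell^k_{n+1}.
\]
Such a length exists by Observation \ref{uniform}. Let $G_k$ be the guess set enumerated for $\ell^k$. It has at most $2^{\ell^k_n}$ nodes of level $n+1$, so
\begin{equation}\label{cheap}
\sum_{v\in G_k}\mu_O(v)\leq\sum_{n\in\mathbb{N}}2^{-n-2k}=2^{1-2k}.
\end{equation}
Define
\[
m(w)=\sum_{k\in\mathbb{N}}2^k\sum_{v\in G_k,\ w\sqsubseteq v}\mu_O(v),
\qquad F^O(w)=\frac{m(w)}{\mu_O(w)}.
\]
By \eqref{cheap} we have $m(w)\leq4$. No string extends both $w0$ and $w1$, so $m$ satisfies \eqref{super} and $F^O$ is an $O$-supermartingale. Enumerating the sets $G_k$ in parallel lower semicomputes $F^O$, uniformly in $O$.\footnote{If $O$ is not acceptable, the search for some $\ell^k_{n+1}$ may never end. Then $G_k$ contains only nodes of the levels already found, and \eqref{cheap} still holds. So $F^O$ is finite and lower semicomputable for these oracles as well.}

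Each $S\in X$ has a prefix $v\in G_k$ for every $k$, and this prefix has $F^O(v)\geq2^k$. Therefore $F^O$ succeeds on $X$.
\end{proof}

The last implication is the usual maximal inequality for supermartingales. The odds come from the rate at which the measures of cylinders tend to zero, which Li and Reimann \cite{LR} describe by the granularity function.

\begin{lemma}\label{easy}
If $X$ has algorithmic strong measure zero, then $X\subseteq\NCR$.
\end{lemma}
\begin{proof}
Let $F$ witness the hypothesis, and let $r$ represent a continuous probability measure $\mu$. The relation $\mu(w)<2^{-n}$ is computably enumerable in $r$. By Observation \ref{uniform}, we can therefore compute from $r$ a scale $\ell$ such that $\mu(w)<2^{-n}$ whenever $|w|=\ell_n$ and $n\geq1$. Let
\[
O(w)=\begin{cases}2&\text{if }|w|\in\{\ell_1,\ell_2,\dots\},\\ 1&\text{otherwise.}\end{cases}
\]
Then $O$ is acceptable and computable from $r$. For $\ell_n\leq|w|<\ell_{n+1}$ we have $\mu(w)\leq2^{-n}=\mu_O(w)$.

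Fix an integer $c>F^O(\lambda)$, and let $V_k$ be the union of the cylinders $C_w$ with $F^O(w)>c2^k$. These sets contain $X$ and are uniformly $\Sigma^0_1$ in $r$. The minimal strings $w$ with $F^O(w)>c2^k$ form a prefix free set $P_k$. Since $F^O\mu_O$ satisfies \eqref{super},
\[
\mu(V_k)\leq\sum_{w\in P_k}\mu_O(w)
\leq\frac{1}{c2^k}\sum_{w\in P_k}F^O(w)\mu_O(w)
\leq\frac{F^O(\lambda)}{c2^k}\leq2^{-k}.
\]
Thus $(V_k)_{k\in\mathbb{N}}$ is a $\mu$-test relative to $r$ that every member of $X$ fails.
\end{proof}

We now obtain the main result. Theorem \ref{main} is the case $X=\{S\}$.

\begin{theorem}\label{equiv}
The following are equivalent for every $X\subseteq\mathbf{C}$.
\begin{enumerate}
\item $X$ has algorithmic strong measure zero.
\item $X\subseteq\NCR$.
\item $X$ is guessable.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{easy} gives $1\implies2$, Lemma \ref{guess} gives $2\implies3$, and Lemma \ref{bet} gives $3\implies1$.
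\end{proof}

Rayman also formulates strong measure zero with gauges and with coverings. The guesses give witnesses for NCR in both of these forms directly.

\begin{remark}
Let $g:\mathbb{N}\to\mathbb{Q}^+$ be nonincreasing with limit zero. Using $g(|v|)$ in place of $\mu_O(v)$ in Lemma \ref{bet} produces an ordinary supermartingale $d(w)=2^{|w|}m(w)$, lower semicomputable uniformly in $g$, such that
\[
\limsup_{n\to\infty}\frac{d(S\uh n)}{2^ng(n)}=\infty
\]
for every $S\in\NCR$. This is algorithmic strong dimension zero in the sense of \cite[Section 3.2]{Rayman}.
\end{remark}

\begin{remark}
Given an infinite $A\subseteq\mathbb{N}$, compute a scale for which each interval $(\ell_n,\ell_{n+1}]$ contains at least $2^{\ell_n}$ members of $A$. Assign distinct such members $a_u$ to the nodes $u$ of level $n$. On input $a_u$, wait for a child $v$ of $u$ to enter the guess set and output $v\uh a_u$. Every sequence in NCR extends one of the outputs, so this is an algorithmic $A$ covering in the sense of \cite[Section 6]{Rayman}.
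\end{remark}

\end{document}
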